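\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definiz}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Hd}{\mathcal H^2}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{On the optimality of spherical shells for the first Robin eigenvalue of the $p$-Laplacian as $p$ goes to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract}. For $\beta<0$, the first Robin eigenvalue
\[
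\lambda(\Omega,p,\beta)=\min_{u\in W^{1,p}(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^p+\beta\int_{\de\Omega}|u|^p}{\int_\Omega|u|^p}
\]
is expected to be maximized, at fixed volume, by a ball or a spherical shell. We prove this in $\R^3$ in the limit $p\to1^+$, in the critical regime
\[
\beta\to-1,\qquad (p-1)|\beta|^{p/(p-1)}\to\mu,
\]
for every $\mu\in[0,\infty)$. The competitors are arbitrary Lipschitz domains, and shells of every relative thickness occur. The proof rests on a sharp isoperimetric inequality: a body in $\R^3$ with mean curvature at most $2$ and volume $\frac{4\pi}{3}(1-r^3)$, $0<r<1$, has perimeter at least $4\pi(1+r^2)$. Equality holds only for a unit ball with a spherical cavity.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the shape optimization of
\begin{equation}\label{eig}
\lambda(\Omega,p,\beta)=\min_{u\in W^{1,p}(\Omega)\setminus\{0\}}
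\frac{\displaystyle\int_\Omega|\nabla u|^p+\beta\int_{\de\Omega}|u|^p}{\displaystyle\int_\Omega|u|^p},
\end{equation}
for $p>1$ and $\Omega$ a bounded Lipschitz domain. This number is the first eigenvalue of
\[
-\Delta_pu=\lambda|u|^{p-2}u\ \text{ in }\Omega,\qquad
|\nabla u|^{p-2}\frac{\de u}{\de\nu}+\beta|u|^{p-2}u=0\ \text{ on }\de\Omega .
\]

For $\beta>0$ the ball minimizes $\lambda$ at fixed volume (see \cite{buda} and its references). For $\beta<0$ one looks for maximizers. Bareket \cite{b} conjectured that the disc is optimal when $p=2$, but Freitas and Krej\v ci\v r\'ik \cite{fk} showed that spherical shells do better than the ball when $|\beta|$ is large. The maximizer is now expected to be always a ball or a shell; see \cite{afk} and the survey \cite{kr}.

Several related questions were recently settled for $p=2$. The ball is the maximizer at fixed perimeter in every dimension \cite{z,nine}. At fixed volume it is the maximizer for small $|\beta|$ (see \cite{gkp} for convex sets and \cite{nine} in general). In the plane, the range of optimality of the disc was determined in \cite{dsz} by a computer-assisted proof. None of these works shows that a shell is a maximizer among all domains of given volume.

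The limit $p\to1^+$ was studied by Della Pietra, Nitsch, Oliva and Trombetti \cite{dnot}. For $\beta>-1$ they identified the limit of \eqref{eig} as a minimum problem in $BV(\Omega)$. They proved that this limit is maximized by the ball for every $\beta\in(-1,0)$, and observed that the $BV$ problem is unbounded below for $\beta<-1$. Shells therefore play no role in their range of parameters.

\medskip

Here we show that in $\R^3$ the passage from balls to shells takes place in a narrow window around $\beta=-1$, and we solve the limit optimization problem in all of this window. Normalize $|\Omega|=4\pi/3$ and let
\begin{equation}\label{window}
\beta_p\to-1,\qquad \mu_p:=(p-1)|\beta_p|^{\frac p{p-1}}\to\mu\in[0,\infty)\qquad\text{as }p\to1^+.
\end{equation}
The constant choice $\beta_p=-1$ gives $\mu=0$, and $\beta_p=-(\mu/(p-1))^{(p-1)/p}$ gives any $\mu>0$. Define $R\ge1$ and $r=(R^3-1)^{1/3}$ by
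\begin{equation}\label{radii}
R=1\quad\text{if }\mu\le1,\qquad\qquad 3(R^2+r^2)=\mu+\frac2R\quad\text{if }\mu>1 .
\end{equation}
The function $3(R^2+r^2)-2/R$ increases from $1$ to $\infty$, so $R$ is well defined. Let $A_\mu$ be the unit ball if $\mu\le1$, and the shell $\{r<|x|<R\}$ if $\mu>1$. Theorem \ref{main} states that
\[
\lim_{p\to1^+}\ \sup_{|\Omega|=4\pi/3}\lambda(\Omega,p,\beta_p)=\lim_{p\to1^+}\lambda(A_\mu,p,\beta_p)=-3(R^2+r^2).
\]
Moreover, asymptotically optimal domains converge, along subsequences, to a ball of radius $R$ with a spherical cavity of radius $r$. As $\mu$ ranges over $(1,\infty)$, the ratio $r/R$ takes every value in $(0,1)$.

\medskip

In the limit, a lower bound on $\lambda$ turns into upper bounds on the perimeter and on the mean curvature $H$, the sum of the principal curvatures. This leads to a geometric question: how small can the perimeter of a body with $H\le2$ and given volume be? Almgren \cite{alm} proved that it is at least $4\pi$, and Krummel and Maggi \cite{km} studied the bodies whose perimeter is close to this value. Star-shaped bodies with $H\le2$ have volume at least $4\pi/3$ \cite{pp}. In general the volume can be arbitrarily small, even for topological balls, as shown by Ferone, Nitsch and Trombetti \cite{fnt}. Theorem \ref{iso} gives the exact answer for every volume below that of the unit ball:
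\begin{equation}\label{isointro}
H\le2,\quad |K|=\frac{4\pi}3(1-r^3)\qquad\Longrightarrow\qquad P(K)\ge4\pi(1+r^2).
\end{equation}

The difficulty is that $K$ need not have a cavity. A shell pierced by a thin channel is almost extremal, so the cavity cannot be detected topologically. As in \cite{km,z,nine}, we enclose $K$ in a set $O$ of least perimeter, and we regard $O\setminus K$ as the cavity. The main step is to show that $O$ lies in a ball of radius $\frac1{4\pi}\int_{\de O}H-1$. Minkowski's integral formula, used for star-shaped sets in \cite{pp}, then gives two lower bounds for $P(K)$ which together cover all cases.

We stress two limitations. The result on $\lambda$ is asymptotic, and does not settle the conjecture for a fixed $p>1$. The proof of \eqref{isointro} uses the Gauss--Bonnet theorem, and we do not obtain it in higher dimensions.

\medskip

Section \ref{s_prel} collects the background material. Section \ref{s_hull} studies the least perimeter enclosure, and Section \ref{s_iso} proves \eqref{isointro}. Section \ref{s_lim} treats the limit $p\to1^+$, and Section \ref{s_opt} solves the optimization problem.

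\section{Notations and preliminaries}\label{s_prel}
We work in $\R^3$, and a domain is a connected open set. We write $|E|$, $P(E)$, $\de^*E$ and $\nu$ for the volume, perimeter, reduced boundary and outer normal of $E$. The symbol $B_t(x)$ denotes an open ball, and $B_t=B_t(0)$. Surface integrals are taken with respect to $\Hd$. The unit sphere has $H=2$.

We use the following facts from \cite{ma}. The perimeter is submodular,
\[
P(E\cup F)+P(E\cap F)\le P(E)+P(F),
\]
and it does not increase under intersection with a convex set. If $K\subseteq O$, the two normals agree a.e.\ on $\de^*K\cap\de^*O$, and
\begin{equation}\label{diff}
P(O\setminus K)=P(O)+P(K)-2\Hd(\de^*K\cap\de^*O).
\end{equation}
Finally, suppose that $O$ is bounded and $P(O)\le P(F)+\Lambda|O\triangle F|$ for all bounded $F$. Then $O$ is equivalent to an open set with $C^{1,\alpha}$ boundary \cite[Chapters 21--28]{ma}.

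For a convex body $C$ with support function $h$, let $w(C)=\frac1{4\pi}\int_{\Sph}h$. Steiner's formula and Minkowski's inequality \cite{sch} read
\begin{equation}\label{steiner}
P(C+B_s)=P(C)+8\pi w(C)s+4\pi s^2,\qquad P(C)\le4\pi w(C)^2 .
\end{equation}
The distribution $(\Delta_{\Sph}+2)h$ is a nonnegative measure. At a.e.\ $\theta\in\Sph$ the function $h$ has a second order expansion. There its Hessian on $\theta^\perp$ has eigenvalues $r_1,r_2\ge0$, and $r_1+r_2$ is the density of the absolutely continuous part of this measure.

Limits of Lipschitz domains need not be smooth, so we work in the following class.

\begin{definiz}\label{adm}
A nonempty compact set $K$ of finite perimeter is a \emph{body} if $|K\cap B_t(x)|>0$ for all $x\in K$ and $t>0$, and if there is $\Lambda\ge0$ such that
\begin{equation}\label{inward}
P(K)\le P(F)+\Lambda|K\setminus F|\qquad\text{for all }F\subseteq K .
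\end{equation}
It has \emph{mean curvature at most $c$} if $\dive(\nabla\phi/|\nabla\phi|)(x)\le c$ whenever $\phi$ is smooth near $x\in K$, $\nabla\phi(x)\neq0$, and $\phi|_K$ has a local maximum at $x$.
\end{definiz}

The closure of a bounded $C^2$ open set is a body. Indeed, \eqref{inward} follows from the divergence theorem applied to a $C^1$ extension of $\nu$ of length at most one. For such sets the second condition holds whenever $H\le c$.

By submodularity, \eqref{inward} is equivalent to
\begin{equation}\label{union}
P(K\cup F)\le P(F)+\Lambda|K\setminus F|\qquad\text{for all bounded }F .
\end{equation}
For a fixed $\Lambda$, this property passes to finite unions by iteration, and to bounded countable unions by lower semicontinuity. A ball of radius $t$ has it with $\Lambda=3/t$. Hence $A+\overline B_t$ is a body for every nonempty compact set $A$ and every $t>0$.

Bodies also satisfy a density estimate. Let $x\in K$ and $m(t)=|K\cap B_t(x)|$. Taking $F=K\setminus B_t(x)$ in \eqref{inward} and using the isoperimetric inequality, we get $c\,m^{2/3}\le2m'+\Lambda m$ for a.e.\ $t$. Therefore
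\begin{equation}\label{dens}
|K\cap B_t(x)|\ge c\,t^3\qquad\text{for all small }t>0 .
\end{equation}

\section{The least perimeter enclosure}\label{s_hull}
Let $K$ be a body. A \emph{hull} of $K$ is a set $O\subseteq\conv K$ of least perimeter among the bounded sets containing $K$ up to a null set. A hull exists by the direct method, since intersecting with $\conv K$ does not increase the perimeter.

\begin{lemma}\label{reg}
A hull $O$ of a body $K$ can be taken open, with $K\subseteq\overline O$ and with boundary of class $W^{2,q}$ for every $q<\infty$. Moreover:
\begin{itemize}
\item[i)] $H$ is bounded and nonnegative on $\de O$, and $H=0$ a.e.\ on $\de O\setminus\de^*K$;
\item[ii)] if $K$ has mean curvature at most $2$, then $H\le2$ a.e.\ on $\de O$;
\item[iii)] if $K$ is connected, then $\de O$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
By minimality and \eqref{union}, every bounded $F$ satisfies
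\[
P(O)\le P(K\cup F)\le P(F)+\Lambda|O\setminus F| .
\]
Thus $O$ can be taken open with $C^{1,\alpha}$ boundary, and $K\subseteq\overline O$. Taking first variations, we find $H\in L^\infty(\de O)$ such that
\begin{equation}\label{firstvar}
\int_{\de O}\dive_{\de O}X=\int_{\de O}H\,X\cdot\nu\qquad\text{for all }X\in C^1(\R^3;\R^3).
\end{equation}
Elliptic regularity for the prescribed mean curvature equation gives $\de O\in W^{2,q}$.

Outward variations are always admissible, so $H\ge0$. All variations supported away from $K$ are admissible, so $H=0$ on $\de O\setminus K$. At a point of $\de O\cap K$, the lower density of $K$ is positive by \eqref{dens}, and its upper density is at most $1/2$. By Federer's theorem, almost every such point lies in $\de^*K$. This proves i).

The surface $\de O$ has a second order expansion at almost every point. If such a point lies in $K$, then $K$ is touched there from outside by a paraboloid of mean curvature $H-\eps$, for every $\eps>0$. Together with i), this proves ii).

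If $K$ is connected, it lies in the closure of one component of $O$. Discarding another component, or filling a bounded component of $\R^3\setminus\overline O$, would decrease the perimeter. Hence $O$ and $\R^3\setminus\overline O$ are connected, and iii) follows from the Jordan--Brouwer theorem.
\end{proof}

The next lemma is where the dimension matters most. A mean width estimate of this kind, due to Topping, is applied to hulls in \cite{mw}. We give a direct proof of the version needed here, by a second variation argument in the spirit of Bavard and Pansu \cite{bp}.

\begin{lemma}\label{width}
Let $O$ be a hull of a body $K$, with $\de O$ connected, and let $C=\conv K$. Then
\[
\int_{\de O}H\ge8\pi w(C).
\]
\end{lemma}

\begin{proof}
For $t>0$ let $E_t$ be a hull of the connected body $A_t=\overline O+\overline B_t$. Set $A_0=\overline O$, $E_0=O$ and $f(t)=P(E_t)$. Thus $f(t)$ is the least perimeter of a bounded set containing $A_t$.

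The function $f$ is nondecreasing. If $t_j\uparrow t$, a subsequence of $E_{t_j}$ converges in $L^1$ to a set containing $A_t$ up to a null set. Hence $f$ is lower semicontinuous.

Fix $t\ge0$, and let $s\ge-t$. Denote by $E^s$ the set where the signed distance from $\de E_t$, positive outside $E_t$, is at most $s$. Then
\[
A_{t+s}\subseteq E^s,\qquad \de E^s\subseteq\{x+s\nu(x):x\in\de E_t\}.
\]
The area formula holds for continuous $W^{1,q}$ maps on a surface when $q>2$ \cite{mm}. If $G$ is the Gauss curvature of $\de E_t$, we obtain
\[
f(t+s)\le\Hd(\de E^s)\le\int_{\de E_t}|1+sH+s^2G| .
\]
The quantity $1+sH+s^2G$ is positive outside the set $\{|D\nu|\ge1/|s|\}$. On that set it is bounded in absolute value by $4s^2|D\nu|^2$. Since $D\nu\in L^2$, removing the absolute value produces an error $o(s^2)$.

The Gauss--Bonnet theorem extends to $W^{2,q}$ surfaces by approximation. As $\de E_t$ is connected, it gives $\int_{\de E_t}G\le4\pi$. Therefore
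\begin{equation}\label{support}
f(t+s)\le f(t)+s\int_{\de E_t}H+4\pi s^2+o(s^2)\qquad\text{as }s\to0 .
\end{equation}

We claim that $g(t)=f(t)-4\pi t^2$ is concave on $[0,\infty)$. Otherwise $g$ lies below its chord $\ell$ at some point of an interval $(t_1,t_2)$. For small $\eps>0$, the lower semicontinuous function $g(t)-\ell(t)+\eps(t-t_1)(t_2-t)$ then has an interior minimum in $[t_1,t_2]$. By \eqref{support}, its second difference at that point is at most $-2\eps s^2+o(s^2)$, which is impossible.

Concavity and \eqref{support} at $t=0$ give
\begin{equation}\label{upper}
f(t)\le P(O)+t\int_{\de O}H+4\pi t^2\qquad\text{for all }t\ge0 .
\end{equation}

Let $D$ be the diameter of $C$. If $x=\sum\alpha_ix_i$ is a convex combination of points of $K$, then
\[
\sum\alpha_i|y-x_i|^2\le|y-x|^2+D^2\qquad\text{for every }y .
\]
Hence $A_t\supseteq C+B_\tau$ for $t>D$ and $\tau=\sqrt{t^2-D^2}$. The set $C+B_\tau$ is convex, so \eqref{steiner} yields
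\[
f(t)\ge P(C+B_\tau)\ge8\pi w(C)\sqrt{t^2-D^2}+4\pi(t^2-D^2).
\]
We compare this with \eqref{upper} and let $t\to\infty$.
\end{proof}

The curvature bound turns the mean width into a bound for the circumradius. We use Berg's solution of Christoffel's problem \cite{berg}. The same operator is applied to Minkowski's inequality for nonconvex surfaces in \cite{ll}.

\begin{lemma}\label{circ}
Let $K$ be a body with mean curvature at most $2$, and let $C=\conv K$. Then $C$ is contained in a closed ball of radius $2w(C)-1$.
\end{lemma}

\begin{proof}
Let $\theta$ be a direction at which the support function $h$ of $C$ has a second order expansion. Then $x=\nabla h(\theta)$ is an exposed point of $C$, so $x\in K$. Use coordinates in $\theta^\perp$ which diagonalize the Hessian, and fix $\eps>0$. For $y\in C$ and small $\eta\in\theta^\perp$,
\[
(y-x)\cdot(\theta+\eta)\le\frac12\sum_{i=1}^2(r_i+\eps)\eta_i^2 .
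\]
For $y$ close to $x$ we may choose $\eta_i=(y-x)_i/(r_i+\eps)$. This shows that
\[
\phi(y)=(y-x)\cdot\theta+\frac12\sum_{i=1}^2\frac{(y-x)_i^2}{r_i+\eps}
\]
has a local maximum on $K$ at $x$. Thus $\sum_i(r_i+\eps)^{-1}\le2$ for every $\eps>0$, and so $r_1+r_2\ge2$.

It follows that $m=(\Delta_{\Sph}+2)(h-1)$ is a nonnegative measure. Its total mass is $8\pi(w(C)-1)$, and $\int\eta\,dm(\eta)=0$.

Let $\gamma(t)=1+t\log(1-t)$. Direct differentiation gives $((1-t^2)\gamma')'+2\gamma=-3t$. Taking the logarithmic singularity into account, we get
\[
(\Delta_{\Sph}+2)\,\gamma(\theta\cdot\eta)=4\pi\delta_\eta-3\,\theta\cdot\eta .
\]
The kernel of $\Delta_{\Sph}+2$ consists of the linear functions. Hence there is $x_0\in\R^3$ such that
\[
h(\theta)-x_0\cdot\theta=1+\frac1{4\pi}\int_{\Sph}\gamma(\theta\cdot\eta)\,dm(\eta)\qquad\text{for a.e. }\theta .
\]
Since $\gamma\le1$ on $[-1,1)$, the right-hand side is at most $2w(C)-1$.
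\end{proof}

\section{An isoperimetric inequality under a mean curvature bound}\label{s_iso}

\begin{theorem}\label{iso}
Let $K\subset\R^3$ be a body with mean curvature at most $2$ and volume $\frac{4\pi}3(1-r^3)$, where $0<r<1$. Then
\begin{equation}\label{isoeq}
P(K)\ge4\pi(1+r^2).
\end{equation}
Equality holds if and only if $K$ is, up to a null set, a unit ball from which a ball of radius $r$ contained in it has been removed.
\end{theorem}

\begin{proof}
Let $O$ be a hull of $K$, and set $C=\conv K$ and $\Gamma=\de O\cap\de^*K$. We normalize the relevant quantities by their values on the unit ball:
\[
\Pi=\frac{P(K)}{4\pi},\qquad S=\frac{P(O)}{4\pi},\qquad a=\frac{\Hd(\Gamma)}{4\pi},\qquad M=\frac1{8\pi}\int_{\de O}H,
\]
\[
v=\frac{3|K|}{4\pi}=1-r^3,\qquad V=\frac{3|O|}{4\pi}.
\]

Since $\Pi\ge S$, inequality \eqref{isoeq} is strict if $S\ge2$. We therefore assume $S<2$. By Lemma \ref{reg}, $0\le H\le2$ on $\de O$. Willmore's inequality $\int H^2\ge16\pi$, which also extends to $W^{2,q}$ surfaces by approximation, shows that each component of $\de O$ has area at least $4\pi$. So $\de O$ is connected, and Lemma \ref{width} applies.

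We have $P(O)\le P(C)$, and $H$ vanishes outside $\Gamma$. With \eqref{steiner}, this gives
\begin{equation}\label{chain}
\sqrt S\le w(C)\le M\le a\le S .
\end{equation}
In particular $S\ge1$. By Lemma \ref{circ} we may choose the origin so that
\[
|x|\le\varrho:=2M-1\qquad\text{on }C .
\]

We now derive three estimates. The divergence theorem, and \eqref{firstvar} with $X=x$, give
\begin{equation}\label{mink}
\frac1{4\pi}\int_{\de O}x\cdot\nu=V,\qquad \frac1{4\pi}\int_{\de O}\frac H2\,x\cdot\nu=S .
\end{equation}
Integrating the inequality $(1-H/2)(x\cdot\nu+\varrho)\ge0$ over $\de O$, we find
\begin{equation}\label{E1}
V\ge\Phi(M):=S-(2M-1)(S-M).
\end{equation}
The function $\Phi$ is increasing for $M\ge\sqrt S$, because $\Phi'(M)\ge4\sqrt S-2S-1>0$ when $1\le S<2$.

Next, \eqref{diff} and the isoperimetric inequality for $O\setminus K$ give
\begin{equation}\label{E2}
\Pi\ge2a-S+(V-v)^{2/3}.
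\end{equation}

Finally, the second identity in \eqref{mink} implies $\int_\Gamma(x\cdot\nu)_+\ge4\pi S$. Consequently
\[
\varrho\,P(K)\ge\int_{\de^*K}|x\cdot\nu|=2\int_{\de^*K}(x\cdot\nu)_+-3|K|\ge4\pi(2S-v),
\]
that is,
\begin{equation}\label{E3}
\Pi\ge\frac{2S-v}{2M-1}.
\end{equation}
We distinguish four cases.

\medskip
\textbf{Case $S=1$.} Here $M=a=\varrho=1$ by \eqref{chain}, and $V\ge1$ by \eqref{E1}. Hence $O=B_1$, and \eqref{E2} is exactly \eqref{isoeq}. Equality holds if and only if $O\setminus K$ is equivalent to a ball.

\medskip
\textbf{Case $1<S\le3/2$.} Let $\delta=\sqrt S-1$, so that $0<\delta<0.23$. By \eqref{chain} and \eqref{E1},
\[
2a-S\ge1-\delta^2,\qquad V\ge\Phi(\sqrt S)=1+\delta(1-2\delta-2\delta^2).
\]
In this range $1-2\delta-2\delta^2>0.4>\frac32\delta\sqrt{1+\delta^2}$. Therefore
\[
V-v>r^3+\frac32\delta^2\sqrt{r^2+\delta^2}\ge(r^2+\delta^2)^{3/2},
\]
and \eqref{E2} gives $\Pi>1+r^2$.

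\medskip
\textbf{Case $3/2<S<2$ and $2M-1\ge S$.} Now $2a-S\ge1$, and
\[
V\ge\Phi\Big(\frac{S+1}2\Big)=1+\frac{(S-1)(2-S)}2>1 .
\]
Again \eqref{E2} gives $\Pi>1+r^2$.

\medskip
\textbf{Case $3/2<S<2$ and $2M-1<S$.} By \eqref{E3} and the concavity of $t\mapsto t^{2/3}$,
\[
\Pi>2-\frac vS>2-\frac23v\ge1+(1-v)^{2/3}=1+r^2 .
\]

\medskip
Thus \eqref{isoeq} always holds, and equality is possible only in the first case. Conversely, the sets described in the statement have perimeter $4\pi(1+r^2)$.
\end{proof}

\section{The first eigenvalue at the critical parameter}\label{s_lim}
From now on we assume \eqref{window}, and $R$, $r$, $A_\mu$ are as in \eqref{radii}. We write $\sigma_p=|\beta_p|$ and $p'=p/(p-1)$, and we set
\[
k(\mu)=3(R^2+r^2).
\]
Note that $k(\mu)\ge\mu+2/R$, with equality when $\mu\ge1$.

\subsection{The radial case}

\begin{prop}\label{radial}
We have $\displaystyle\liminf_{p\to1^+}\lambda(A_\mu,p,\beta_p)\ge-k(\mu)$.
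\end{prop}

\begin{proof}
Let $z$ be a Lipschitz vector field on $A_\mu$ with $z\cdot\nu=\sigma_p$ on the boundary. The divergence theorem and Young's inequality give
\[
\sigma_p\int_{\de A_\mu}|u|^p\le\int_{A_\mu}|\nabla u|^p+\int_{A_\mu}\big(\dive z+(p-1)|z|^{p'}\big)|u|^p .
\]
For $z=\sigma_pY(|x|)\,x/|x|$, it follows that
\begin{equation}\label{barta}
-\lambda(A_\mu,p,\beta_p)\le\operatorname*{ess\,sup}_{r<t<R}\Big[\sigma_p\Big(Y'(t)+\frac{2Y(t)}t\Big)+\mu_p|Y(t)|^{p'}\Big].
\end{equation}

Write $k=k(\mu)$, and suppose first that $r>0$. The function
\[
Z(t)=\frac{kt}3-\frac{r^2+kr^3/3}{t^2}
\]
increases from $Z(r)=-1$ to $Z(R)=1$ and solves $Z'+2Z/t=k$. For small $\eps>0$ set
\[
Y(t)=
\begin{cases}
-1+\eps(t-r)&\text{on }[r,r+\eps],\\
b_1Z(t)+b_2&\text{on }[r+\eps,R-\eps],\\
1-\eps(R-t)&\text{on }[R-\eps,R],
\end{cases}
\]
where $b_1=1+O(\eps)$ and $b_2=O(\eps)$ are chosen to make $Y$ continuous. If $r=0$, we omit the first piece and take $Y(t)=b_1t$ on $[0,1-\eps]$.

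On the intervals adjacent to the boundary,
\[
|Y|\le1,\qquad Y'+\frac{2Y}t\le\frac2R+O(\eps)\le k-\mu+O(\eps).
\]
On the remaining interval,
\[
|Y|\le1-\eps^2,\qquad Y'+\frac{2Y}t\le k+O(\eps).
\]
We let $p\to1^+$ in \eqref{barta}, and then $\eps\to0$.
\end{proof}

\subsection{The general case}
For a fixed smooth domain, the maximal mean curvature governs the second term of $\lambda$ as $\beta\to-\infty$ \cite{pp,kp}. The following statement is a counterpart for $p\to1^+$ which requires no uniform regularity of the domains.

\begin{prop}\label{compact}
Let $p_j\to1^+$, and let $\Omega_j$ be bounded Lipschitz domains of volume $4\pi/3$ such that $\lambda(\Omega_j,p_j,\beta_{p_j})\to-k\in\R$. After translations and along a subsequence, $\overline\Omega_j$ converges in $L^1$ and in the Hausdorff distance to a body $K$, and
\begin{equation}\label{perbound}
P(K)\le\liminf_jP(\Omega_j)\le\limsup_jP(\Omega_j)\le\frac{4\pi}3k .
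\end{equation}
If $\mu>0$, then $K$ has mean curvature at most $k-\mu$.
\end{prop}

\begin{proof}
Write $p=p_j\le2$, $\sigma_j=\sigma_{p_j}$ and $k_j=-\lambda(\Omega_j,p_j,\beta_{p_j})$. Every Lipschitz function $u\ge0$ satisfies
\begin{equation}\label{trace}
\sigma_j\int_{\de\Omega_j}u^p\le\int_{\Omega_j}|\nabla u|^p+k_j\int_{\Omega_j}u^p .
\end{equation}
The choice $u=1$ gives the last inequality in \eqref{perbound}.

\medskip
\textbf{Compactness.} Apply the Sobolev inequality in $BV(\R^3)$ to $u^p\chi_{\Omega_j}$. With Young's inequality and \eqref{trace}, it gives
\[
\Big(\int_{\Omega_j}u^{3p/2}\Big)^{2/3}\le c_1\int_{\Omega_j}\big(|\nabla u|^p+u^p\big).
\]
Here and below the constants are independent of $j$.

Fix $x\in\overline\Omega_j$ and $0<t\le1$. Let $m_i$ be the volume of $\Omega_j\cap B_{t_i}(x)$, where $t_i=\frac t2(1+2^{-i})$. Using cut-off functions between consecutive balls, we find
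\[
m_{i+1}\le c_2\,t^{-3p/2}\,8^i\,m_i^{3/2}.
\]
By the usual iteration lemma, $m_0\le c_2^{-2}8^{-4}t^{3p}$ would imply $m_i\to0$. This is impossible, since $|\Omega_j\cap B_{t/2}(x)|>0$. Hence
\begin{equation}\label{densj}
|\Omega_j\cap B_t(x)|\ge c_3t^{3p}\qquad\text{for all }x\in\overline\Omega_j,\ 0<t\le1 .
\end{equation}

The sets $\Omega_j$ are connected and have fixed volume, so \eqref{densj} bounds their diameters. After translations and along a subsequence, $\Omega_j$ converges in $L^1$ to a set $E$ of finite perimeter, and $\overline\Omega_j$ converges in the Hausdorff distance to a compact set $K$. Clearly $|E\setminus K|=0$. By \eqref{densj},
\[
|E\cap B_t(x)|\ge c_3t^3\qquad\text{for all }x\in K,\ 0<t\le1 .
\]
Lebesgue's density theorem now gives $|K\setminus E|=0$, and \eqref{perbound} follows by lower semicontinuity.

\medskip
\textbf{The limit is a body.} It remains to check \eqref{inward}. Passing to the limit in \eqref{trace}, we get
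\begin{equation}\label{trace1}
\int_{\de^*K}u\le\int_K|\nabla u|+k\int_Ku\qquad\text{for every Lipschitz }u\ge0 .
\end{equation}
Let $F\subseteq K$ have finite perimeter. Let $f_\eps$ be the convolution of $\chi_F$ with a radial mollifier, and set $u_\eps=\min\{1,2(1-f_\eps)\}$. Then $u_\eps\to1-\chi_F$ a.e. Also $u_\eps\to1$ at every point of $\de^*K$, because $K$ has density $1/2$ there. By the coarea formula,
\[
\int_{\R^3}|\nabla u_\eps|=2\int_{1/2}^1P(\{f_\eps>t\})\,dt\le2P(F)-2\int_0^{1/2}P(\{f_\eps>t\})\,dt .
\]
By Fatou's lemma and lower semicontinuity, the upper limit of the right-hand side is at most $P(F)$. Inserting $u_\eps$ in \eqref{trace1} gives \eqref{inward} with $\Lambda=k$.

\medskip
\textbf{The curvature bound.} Let $\mu>0$ and $s_j=\sigma_j^{1/(p-1)}$. Then $(p-1)s_j^p=\mu_{p_j}$, so $s_j\to\infty$.

Suppose that $\phi|_K$ has a local maximum at $x_0$, that $\nabla\phi(x_0)\ne0$, and that $\dive(\nabla\phi/|\nabla\phi|)(x_0)>k-\mu$. Let $d$ be the signed distance from the zero set of $\phi-\phi(x_0)-|x-x_0|^4$, with the same sign as this function. For suitable $\delta,\eps>0$, the function $d$ is smooth on the closure of $U=B_{2\delta}(x_0)$, and
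\[
|\nabla d|=1\ \text{ and }\ \Delta d\ge k-\mu+2\eps\ \text{ in }\overline U,\qquad d<0\ \text{ on }K\cap\overline U\setminus\{x_0\}.
\]
Let $U'=B_\delta(x_0)$. By Hausdorff convergence there is $\tau\in(0,\delta)$ such that $d\le-2\tau$ on $\Omega_j\cap(U\setminus U')$ for large $j$.

Choose $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ on $U'$, and set $u=\zeta e^{s_jd}$. Since $\int_{\de\Omega_j}u^p\ge\int_{\Omega_j}\dive(u^p\nabla d)$, inequality \eqref{trace} gives
\[
0\le\int_{\Omega_j}\Big[|\nabla u|^p+k_ju^p-\sigma_j\dive(u^p\nabla d)\Big].
\]
On $U'$ the integrand equals
\[
e^{ps_jd}\big(k_j-\mu_{p_j}-\sigma_j\Delta d\big),
\]
which is at most $-\eps e^{ps_jd}$ for large $j$. On $\Omega_j\cap(U\setminus U')$ the integrand is at most $c_4s_j^2e^{-2\tau ps_j}$. Since $d\ge-\tau$ on $B_\tau(x_0)$, we conclude that
\[
\eps\,|\Omega_j\cap B_\tau(x_0)|\le c_5s_j^2e^{-\tau ps_j}\longrightarrow0 .
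\]
This contradicts $|K\cap B_\tau(x_0)|>0$.
\end{proof}

\section{The shape optimization problem}\label{s_opt}

\begin{theorem}\label{main}
Let $\beta_p$ satisfy \eqref{window}, and let $R$, $r$ and $A_\mu$ be as in \eqref{radii}. Then
\begin{equation}\label{limit}
\lim_{p\to1^+}\ \sup_\Omega\lambda(\Omega,p,\beta_p)=\lim_{p\to1^+}\lambda(A_\mu,p,\beta_p)=-3(R^2+r^2),
\end{equation}
where the supremum is taken over all bounded Lipschitz domains $\Omega\subset\R^3$ of volume $4\pi/3$.

Moreover, let $p_j\to1^+$, and let $\Omega_j$ be such domains with $\lambda(\Omega_j,p_j,\beta_{p_j})\to-3(R^2+r^2)$. Then $P(\Omega_j)\to4\pi(R^2+r^2)$. After translations and along a subsequence, $\Omega_j$ converges in $L^1$ to $B_1$ if $\mu\le1$, and to $B_R\setminus B_r(y)$ for some $|y|\le R-r$ if $\mu>1$.
\end{theorem}

\begin{proof}
Let $p_j\to1^+$, and let $\Omega_j$ be admissible domains with
\[
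\lambda(\Omega_j,p_j,\beta_{p_j})\to-k,\qquad k\le k(\mu).
\]
Let $K$ be the body given by Proposition \ref{compact}. We claim that $k=k(\mu)$ and that $K$ has the form described in the statement.

If $\mu\le1$, then \eqref{perbound} and the isoperimetric inequality give
\[
3=k(\mu)\ge k\ge\frac{3P(K)}{4\pi}\ge3 .
\]
So $k=3$ and $K$ is a unit ball.

If $\mu>1$, then $K$ has mean curvature at most $k-\mu\le2/R$. Hence $R^{-1}K$ has mean curvature at most $2$ and volume $\frac{4\pi}3\big(1-(r/R)^3\big)$. Theorem \ref{iso} and \eqref{perbound} give
\[
k(\mu)\ge k\ge\frac{3P(K)}{4\pi}\ge3(R^2+r^2)=k(\mu).
\]
Thus $k=k(\mu)$, and the equality case of Theorem \ref{iso} identifies $K$.

In both cases all the inequalities in \eqref{perbound} are equalities. The same argument applies to every subsequence, so the perimeters converge. This proves the second assertion.

Since $\lambda<0$, the claim also shows that $\limsup_{p\to1^+}\sup_\Omega\lambda(\Omega,p,\beta_p)\le-k(\mu)$. Together with Proposition \ref{radial}, this gives \eqref{limit}.
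\end{proof}

\begin{rem}
Other volumes are covered by the scaling
\[
\lambda(t\Omega,p,\beta)=t^{-p}\lambda(\Omega,p,t^{p-1}\beta).
\]
For volume $|B_t|$, the asymptotically optimal shape is the ball exactly when $\mu t\le1$. The case $\mu=0$ extends the reverse Faber--Krahn inequality of \cite{dnot} to the endpoint $\beta=-1$, in the form \eqref{limit}.
\end{rem}

\begin{rem}
Theorem \ref{main} shows that the concentric shell attains the optimal limit value and determines both radii of every limit shape. It does not show that the cavity of every limit shape is centered, and it does not cover the regime $\mu_p\to\infty$.
\end{rem}

\end{document}
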